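\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\CC}{\mathcal C^{1,1}}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
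\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jA}{\langle A\rangle}

\title{A necessary and sufficient condition for the stable\\ limiting absorption principle for contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a limiting absorption principle in the Besov space of a conjugate operator $A$ for any contraction $V\in\CC(A)$, under a Mourre estimate which involves $V$ alone. This removes the reference unitary operator, the factorisation and the technical hypothesis from the local theorem of Asch and Bourget. We also prove a converse. At each point of the unit circle, either a strict Mourre estimate holds with respect to a Lipschitz function of $A$, or an arbitrarily small finite rank perturbation makes this point an eigenvalue. For unitary operators only $A$ and $-A$ need to be considered.
\end{abstract}

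\section{Introduction}

A limiting absorption principle gives boundary values of a resolvent on the spectrum, as operators between weighted spaces. For a contraction $V$ on a separable Hilbert space $\cH$, that is $\|V\|\le1$, it concerns
\[
(1-zV^*)^{-1},\qquad z\in\bD:=\{z\in\mathbb C;\ |z|<1\},
\]
as $z$ approaches the unit circle. It yields decay for the semigroup $(V^n)_{n\ge0}$ by exhibiting vectors in the absolutely continuous subspace
\[
\cH_{ac}(V):=\overline{\Big\{\psi\in\cH;\ \sup_{\|\varphi\|=1}\sum_{n\ge0}|\ip{\varphi}{V^n\psi}|^2<\infty\Big\}} .
\]

The standard way to such a result is Mourre's positive commutator method \cite{M,ABG}. For unitary operators we refer to \cite{FRT,ABC} and to the recent work of Kruse \cite{K}, who obtains boundary values in the optimal Besov space under the optimal regularity $\CC(A)$. Dissipative operators were treated by Royer \cite{R1,R2}, who observed that a multiple of the damping may be added to the commutator, and under $\CC(A)$ regularity by Bourget, Sambou and Taarabt \cite{BST}.

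Our starting point is the paper of Asch and Bourget \cite{AB}. They prove a global principle for contractions $V\in\CC(A)$ with $\Re(V^*[A,V])\ge a_0>0$. Their local principle \cite[Theorems 1.8 and 1.9]{AB} holds with weights $\jA^{-s}$, $s>1/2$, away from the eigenvalues of a unitary operator $U$, under four hypotheses:
\begin{itemize}
\item[(H1)] $U\in C^1(A)$ satisfies a Mourre estimate on an open set;
\item[(H2)] $V=PUQ$ with $0\le P,Q\le1$;
\item[(H3)] $V\in\CC(A)$;
\item[(H4)] for $W=UV^*$ and $W=U^*V$, the commutator $[A,\Im W]$ is small modulo compact operators, and $2\Re(1-W)\ge(1+\alpha)|1-W|^2$ for some $\alpha>0$.
\end{itemize}
We keep (H3) and replace the other three hypotheses by a single inequality on $V$. We then show that, up to replacing $A$ by a function of $A$, this inequality is also necessary for the conclusion to be stable under perturbations.

\subsection{Main results}

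Let $A$ be selfadjoint and $\jA:=(1+A^2)^{1/2}$. For bounded $B$ put $B(t):=e^{iAt}Be^{-iAt}$. One writes $B\in C^1(A)$ if $B(t)$ is strongly $C^1$, and then $B'(0)=i[A,B]$. One writes $B\in\CC(A)$ if
\[
\|B\|_{1,1}:=\|B\|+\int_0^1\|B(t)+B(-t)-2B\|\,\frac{dt}{t^2}<\infty .
\]
The Besov space $\cB=\cB(A)$ is defined by the norm
\[
\|f\|_\cB:=\|\one_{\{|A|<1\}}f\|+\sum_{j\ge1}2^{j/2}\|\one_{\{2^{j-1}\le|A|<2^j\}}f\| .
\]
It contains $\Ran\jA^{-s}$ for every $s>1/2$. The set of eigenvalues of $B$ is denoted by $\cE(B)$. Scalar products are linear in the second argument.

\begin{definition}\label{def}
A contraction $V\in C^1(A)$ satisfies a \emph{Mourre estimate} at $\lambda\in\partial\bD$ with respect to $A$ if there are $a,b>0$ and a compact selfadjoint $K$ such that
\begin{equation}\label{mourre}
\Re\big(\bar\lambda[A,V]\big)+b\,\Re(1-\bar\lambda V)\ \ge\ a+K .
\end{equation}
The estimate is \emph{strict} if $K=0$. We denote by $\mu_A(V)$ the set of $\lambda$ at which \eqref{mourre} holds.
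\end{definition}

The second term in \eqref{mourre} is modelled on Royer's. For a contraction it accounts for the damping and also does the work of a spectral projection. Indeed, \eqref{mourre} only asks for positivity on approximate eigenvectors, and for unitary $V$ it is equivalent to the usual estimate near $\lambda$; see Section \ref{s:quasi}.

For $\Phi=\sum_n\hat\Phi_ne^{in\theta}\in C^\infty(\partial\bD)$ put $\Phi(V):=\sum_{n\ge0}\hat\Phi_nV^n+\sum_{n>0}\hat\Phi_{-n}V^{*n}$.

\begin{theorem}\label{lap}
Let $V\in\CC(A)$ be a contraction and $\Omega:=\mu_A(V)\setminus\cE(V)$.
\begin{enumerate}
\item The set $\mu_A(V)$ is open, and each compact subset contains finitely many eigenvalues of $V$, counted with multiplicity. The estimate can be taken strict exactly at the points of $\Omega$.
\item For $f,h\in\cB$ the function $z\mapsto\ip{f}{(1-zV^*)^{-1}h}$ extends continuously to $\bD\cup\Omega$, and is bounded by a constant times $\|f\|_\cB\|h\|_\cB$ on each compact subset. For $s>1/2$ the map $z\mapsto\jA^{-s}(1-zV^*)^{-1}\jA^{-s}$ extends to $\bD\cup\Omega$ continuously in norm.
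\item Let $s>1/2$, let $\Phi\in C^\infty(\partial\bD)$ be supported in $\Omega$, and set $W:=\jA^{-s}\Phi(V)$. Then
\[
\sup_{z\in\bD}\|W(1-zV^*)^{-1}W^*\|<\infty\quad\text{and}\quad\overline{\Ran W^*}\subset\cH_{ac}(V)\cap\cH_{ac}(V^*).
\]
\end{enumerate}
\end{theorem}

The next result shows that this contains the local theorems of \cite{AB}, and that (H4) can be deleted from them.

\begin{theorem}\label{puq}
Let $U\in C^1(A)$ be unitary with spectral measure $E$. Suppose that
\[
E(\Theta)(U^*AU-A)E(\Theta)\ge aE(\Theta)+K
\]
for an open $\Theta\subset\partial\bD$, some $a>0$ and a compact $K$. Let $V=PUQ\in\CC(A)$ with $0\le P,Q\le1$. Then $\Theta\subset\mu_A(V)$. Moreover, Theorem \ref{lap}(3) remains true with $\Phi(U)$ in place of $\Phi(V)$.
\end{theorem}

We now state the converse. If $F:\bR\to\bR$ is Lipschitz, then $\CC(A)\subset\CC(F(A))$ by Lemma \ref{class}, so $F(A)$ is an admissible conjugate operator.

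\begin{theorem}\label{converse}
Let $V\in\CC(A)$ be a contraction and $\lambda\in\partial\bD$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some Lipschitz $F:\bR\to\bR$, $V$ satisfies a strict Mourre estimate at $\lambda$ with respect to $F(A)$.
\item[(b)] There are $\delta,c>0$ such that, for all contractions $V'$ with $\|V'-V\|_{1,1}<\delta$ and all $f,h\in\cB$, the function $\ip{f}{(1-zV'^*)^{-1}h}$ extends continuously to $\{z\in\overline\bD;\ |z-\lambda|<\delta\}$ and is bounded there by $c\|f\|_\cB\|h\|_\cB$.
\item[(c)] There is $\delta>0$ such that $\lambda\notin\cE(V')$ for all contractions $V'$ with $V'-V$ of finite rank and $\|V'-V\|_{1,1}<\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unitary}
Let $U\in\CC(A)$ be unitary and $\lambda\in\partial\bD$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $U$ satisfies a strict Mourre estimate at $\lambda$ with respect to $A$ or to $-A$.
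\item[(ii)] For every $\delta>0$ there is a unitary $U'$ with $U'-U$ of finite rank, $\|U'-U\|_{1,1}<\delta$ and $\lambda\in\cE(U')$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The hypothesis $\Re(V^*[A,V])\ge a_0>0$ gives $\Omega=\partial\bD$ by Lemma \ref{quasi}, so the global theorem of \cite{AB} is covered too.
\item In Theorem \ref{puq} we have $\Theta\setminus\cE(U)\subset\Theta\setminus\cE(V)$ by \cite[Proposition 1.7]{AB}. A Mourre estimate for $UAU^*-A$ is covered by changing $A$ into $-A$.
\item For unitary $V$, Theorem \ref{lap}(2) is known \cite{K}. Already in that case, neither $\CC(A)$ nor $\cB$ can be enlarged within the Besov scales; see \cite{K,BG}.
\item We know of no earlier form of Theorems \ref{converse} and \ref{unitary}. A necessity result of a different kind, on trapped trajectories for the semiclassical Helmholtz equation, is proved in \cite{R1}.
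\end{enumerate}
\end{remarks}

Section \ref{s:ex} contains examples. Section \ref{s:dyn} deals with eigenvalues and with the absolutely continuous subspace. Theorems \ref{lap} and \ref{puq} are proved in Section \ref{s:lap}, Theorem \ref{converse} in Section \ref{s:conv} and Theorem \ref{unitary} in Section \ref{s:unit}. The Appendix collects the properties of $\CC(A)$ that we need. In all proofs we use the norm $\|\cdot\|_A$ defined there, which is equivalent to $\|\cdot\|_{1,1}$. The letter $c$ denotes positive constants which may change from line to line.

\section{Applications and discussion of the hypotheses}\label{s:ex}

In this section $A$ is the position operator, $Ae_n=ne_n$.

\subsection{Two basic examples}

On $\ell^2(\bZ)$ let $Ve_0=0$ and $Ve_n=e_{n+\operatorname{sgn}n}$ for $n\ne0$. Then $[|A|,V]=V$, so \eqref{mourre} holds with respect to $|A|$ at every $\lambda$, with $a=b=1$ and $K=0$. Wave packets on the two half lines show that it fails for both $A$ and $-A$. Thus the function $F$ is needed in Theorem \ref{converse}.

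Next let $U=S\oplus S^*$, where $S$ is the bilateral shift. Each summand obeys the limiting absorption principle on the whole circle, hence so does $U$. Yet (i) fails at every point, so (ii) holds. Thus the Mourre estimate is not necessary for the principle to hold for a single operator, and stability cannot be left out of Theorem \ref{converse}.

\subsection{Toeplitz operators}

Let $f\in C^2(\bR/2\pi\bZ)$ with $|f|\le1$, and let $V=T_f$ be the operator on $\ell^2(\mathbb N)$ with matrix $(\hat f_{n-m})$. Then $[A,T_f]=T_{-if'}$, and $V\in C^2(A)\subset\CC(A)$. Where $f(\theta)=\lambda\in\partial\bD$, the function $|f|$ is maximal, so the velocity $v(\theta):=-i\bar\lambda f'(\theta)$ is real.

\begin{proposition}
The conditions of Theorem \ref{converse} hold for $T_f$ at $\lambda$ if and only if $v>0$ on all of $f^{-1}(\lambda)$ or $v<0$ on all of $f^{-1}(\lambda)$.
\end{proposition}

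\begin{proof}
If $\pm v>0$ on $f^{-1}(\lambda)$, compactness gives $\pm\Re(-i\bar\lambda f')+b\Re(1-\bar\lambda f)\ge a$ for some $a,b>0$. This is (a) with $F(x)=\pm x$.

Conversely, assume (a). Take a real $g\in C_c^\infty((0,1))$ with $\int g^2=1$, and $\theta\in f^{-1}(\lambda)$. The vectors $\psi_R(n)=R^{-1/2}e^{-in\theta}g(n/R)$ satisfy $\|\psi_R\|\to1$ and $(V-\lambda)\psi_R\to0$ as $R\to\infty$. Since $\sum|d\hat f_d|<\infty$,
\[
\ip{\psi_R}{\bar\lambda[F(A),V]\psi_R}=v(\theta)\beta_R+o(1),\qquad\beta_R:=\int g(x)^2F'(Rx)\,dx .
\]
Hence $\liminf v(\theta)\beta_R\ge a$, and $\beta_R$ does not depend on $\theta$.
\end{proof}

No condition is imposed on the phase of $f$ where $|f|<1$.

\section{Dynamics}\label{s:dyn}

\subsection{Quasimodes and eigenvalues}\label{s:quasi}

For a contraction $V$, $|z|\le1$, and $X=1-\bar zV$ or $X=1-zV^*$, we have
\begin{equation}\label{accr}
2\Re\ip{u}{Xu}=\|Xu\|^2+\big(\|u\|^2-\|(1-X)u\|^2\big),
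\end{equation}
and both terms are nonnegative. Call a sequence of unit vectors $\psi_n$ a \emph{quasimode} at $\lambda\in\partial\bD$ if $(V-\lambda)\psi_n\to0$. By \eqref{accr} this is equivalent to $\Re\ip{\psi_n}{(1-\bar\lambda V)\psi_n}\to0$, and also to $(V^*-\bar\lambda)\psi_n\to0$. Likewise $\ker(V-\lambda)=\ker(V^*-\bar\lambda)$. So these eigenspaces reduce $V$ and are mutually orthogonal.

\begin{lemma}\label{quasi}
Let $V\in C^1(A)$ be a contraction. A strict Mourre estimate holds at $\lambda$ if and only if every quasimode at $\lambda$ satisfies
\begin{equation}\label{qm}
\liminf_n\Re\ip{\psi_n}{\bar\lambda[A,V]\psi_n}>0 .
\end{equation}
Moreover, $\lambda\in\mu_A(V)$ if and only if \eqref{qm} holds for every weakly null quasimode. Neither property changes if a bounded selfadjoint operator is added to $A$.
\end{lemma}

\begin{proof}
Necessity of \eqref{qm} is clear. If \eqref{mourre} fails for $a=1/n$, $b=n$, $K=0$ and every $n$, then unit vectors violating it form a quasimode which violates \eqref{qm}. For the second statement take $K=-nP_n$, with finite rank projections $P_n\uparrow1$. Finally, $\ip{\psi_n}{[B,V]\psi_n}\to0$ for any quasimode and any bounded $B$.
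\end{proof}

For unitary $V$ the same sequences characterise the usual Mourre estimate on small arcs around $\lambda$, so the two notions agree.

\begin{proof}[Proof of Theorem \ref{lap}(1)]
Inequality \eqref{mourre} persists for nearby $\lambda$ with a smaller $a$. If $V\psi=\lambda\psi$ with $|\lambda|=1$, then $\ip{\psi}{[e^{iAt},V]\psi}=0$. Since $t^{-1}[e^{iAt},V]\to i[A,V]$ strongly, we obtain the virial identity $\ip{\psi}{[A,V]\psi}=0$. So the estimate cannot be strict at an eigenvalue. An infinite orthonormal sequence of eigenvectors, with unimodular eigenvalues tending to $\lambda\in\mu_A(V)$, would be a weakly null quasimode violating \eqref{qm}. Finally, if $\lambda\notin\cE(V)$, all quasimodes at $\lambda$ are weakly null, so a Mourre estimate at $\lambda$ implies a strict one.
\end{proof}

\begin{lemma}\label{imag}
Let $V\in\CC(A)$ be a contraction and $(\varphi_n)$ a bounded sequence with $(1-V)\varphi_n\to0$. Then $\Im\ip{\varphi_n}{[A,V]\varphi_n}\to0$, and $\limsup_n\Re\ip{\varphi_n}{(1-V(t))\varphi_n}=o(t)$ as $t\to0$.
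\end{lemma}

\begin{proof}
By Lemma \ref{class}, $V(t)$ is $C^1$ in norm. Hence, uniformly in $n$,
\[
0\le\Re\ip{\varphi_n}{(1-V(t))\varphi_n}=\Re\ip{\varphi_n}{(1-V)\varphi_n}+t\Im\ip{\varphi_n}{[A,V]\varphi_n}+o(t).
\]
Let $n\to\infty$ and use both signs of $t$.
\end{proof}

\subsection{Absolutely continuous subspace}\label{s:ac}

We deduce Theorem \ref{lap}(3) from Theorem \ref{lap}(2), adapting \cite[Section 5]{AB}. We may take $s\le1$. Since $\|[A,V^n]\|\le n\|[A,V]\|$, the operator $\Phi(V)^*$ lies in $C^1(A)$. By interpolation it is bounded on the domain of $\jA^s$. So Theorem \ref{lap}(2) gives the bound for $z$ near $\operatorname{supp}\Phi$.

Let $z\in\bD$ stay at a fixed distance from $\operatorname{supp}\Phi$, and put $X=1-zV^*$. Let $\widehat V$ be a unitary dilation of $V$ \cite{NF}. Then $\Phi(V)$ is the compression of $\Phi(\widehat V)$ to $\cH$, and for $u\in\cH$
\begin{equation}\label{ell}
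\|\Phi(V)u\|^2\le c\|(1-z\widehat V^*)u\|^2\le2c\,\Re\ip{u}{Xu}.
\end{equation}
For $u=X^{-1}W^*h$ this gives $\|Wu\|^2\le c\|Wu\|\|h\|$, which is the required bound. By \cite[Proposition 3.1]{AB}, for any bounded $W$ the condition $\sup_{z\in\bD}\|W(1-zV^*)^{-1}W^*\|<\infty$ implies $\overline{\Ran W^*}\subset\cH_{ac}(V)\cap\cH_{ac}(V^*)$. \qed

\section{Proof of Theorems \ref{lap} and \ref{puq}}\label{s:lap}

Theorem \ref{lap}(2) follows from Theorem \ref{lap}(1) and the next proposition.

\begin{proposition}\label{uniform}
Let a contraction $V\in\CC(A)$ satisfy a strict Mourre estimate at $\lambda$ with respect to $A$. Then statement (b) of Theorem \ref{converse} holds, and $\jA^{-s}(1-zV'^*)^{-1}\jA^{-s}$ extends continuously in norm to the same set for $s>1/2$. The constants are unchanged if $A$ is replaced by $A-y$, $y\in\bR$.
\end{proposition}

We use Mourre's differential inequality in the form of \cite[Section 7.3]{ABG}, with the regularisation of \cite{BG}, which is also used in \cite{K}. With \eqref{mourre} no spectral cutoff is needed. All constants below are visibly invariant under translations of $A$.

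\subsection{Deformed resolvents and first estimates}

Let $V'$ be a contraction with $\|V'-V\|_A<\delta$. Let $|z|\le1$, $|z-\lambda|<\delta$ and $X:=1-zV'^*$. Since $[A,X]=z[A,V']^*$, inequality \eqref{mourre} gives, for small $\delta$,
\[
\Re X\ge0,\qquad\Re[A,X]+b\Re X\ge3a/4 .
\]
Fix $k\in C_c^\infty(\bR)$ with $k(\xi)=e^\xi$ on $[-2,2]$. With the functional calculus of the Appendix, put $X_\eps:=k(\eps\ad_A)X$. The linear maps
\[
B\mapsto\eps^{-1}\big(k(\eps\ad_A)B-B\big)-[A,B]
\]
have values of norm at most $c\|B\|_A$, uniformly in $\eps$. For fixed $B\in\CC(A)$ these values tend to $0$ with $\eps$, by dominated convergence, since $k(0)=k'(0)=1$. Write $V'^*=V^*+(V'-V)^*$. After decreasing $\delta$, we find $\eps_0\le\min(1,1/b)$ such that for $0<\eps\le\eps_0$
\[
\Re X_\eps\ge\Re X+\eps\Re[A,X]-a\eps/4\ge(1-\eps b)\Re X+a\eps/2\ge a\eps/2 .
\]
Therefore $G_\eps:=X_\eps^{-1}$ exists, is norm continuous in $z$, and
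\begin{equation}\label{quad}
\|G_\eps\|\le\frac2{a\eps},\qquad\max\big\{\|G_\eps f\|^2,\|G_\eps^*f\|^2\big\}\le\frac2{a\eps}|\ip{f}{G_\eps f}| .
\end{equation}

\subsection{Differential inequalities}

The function $m(\xi):=\xi(k'(\xi)-k(\xi))$ vanishes on $[-2,2]$, so $m(\eps\ad_A)$ annihilates operators of width $1/\eps$. Thus
\[
Y_\eps:=\partial_\eps X_\eps-[A,X_\eps]=\eps^{-1}m(\eps\ad_A)X\quad\text{satisfies}\quad\|Y_\eps\|\le c\,\eps^{-1}e_{V'}(1/\eps).
\]
Moreover $\partial_\eps G_\eps=[A,G_\eps]-G_\eps Y_\eps G_\eps$.

Let $\chi\in C_c^\infty((-2,2))$ be real and equal to $1$ near $0$. For $f\in\cB$ put
\[
f_\eps:=\chi(\eps A)f,\qquad\Lambda(\eps,z):=\ip{f_\eps}{G_\eps f_\eps},\qquad\ell(\eps):=\|A\one_{\{|A|\le2/\eps\}}f\| .
\]
Then $\|\partial_\eps f_\eps\|+\|Af_\eps\|\le c\,\ell(\eps)$, and \eqref{quad} gives
\begin{equation}\label{diff}
|\partial_\eps\Lambda|\le c\,\eps^{-1/2}\ell(\eps)\,|\Lambda|^{1/2}+c\,\eps^{-2}e_{V'}(1/\eps)\,|\Lambda| .
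\end{equation}
Splitting $f$ dyadically shows $\int_0^1\eps^{-1/2}\ell(\eps)\,d\eps\le c\|f\|_\cB$. Also $\int_0^1\eps^{-2}e_{V'}(1/\eps)\,d\eps\le\|V'\|_A$, and $|\Lambda(\eps_0,z)|\le c\|f\|^2$. Gronwall's lemma, applied to $(|\Lambda|+\|f\|_\cB^2)^{1/2}$, yields $|\Lambda|\le c\|f\|_\cB^2$.

Now \eqref{diff} bounds $\partial_\eps\Lambda$ by an integrable function independent of $z$. So $\Lambda(\eps,\cdot)$ converges uniformly to a continuous function as $\eps\to0$. For $|z|<1$ the limit is $\ip{f}{X^{-1}f}$. Polarisation gives (b).

If $f=\jA^{-s}h$ with $\|h\|=1$ and $1/2<s\le1$, then $\ell(\eps)\le c\,\eps^{s-1}$. The convergence is then uniform in $h$, which gives norm continuity. This proves Proposition \ref{uniform} and completes the proof of Theorem \ref{lap}. \qed

\subsection{Transfer of the Mourre estimate, proof of Theorem \ref{puq}}

Multiplying $U$ by a phase, we may suppose that the point of $\Theta$ under study is $1$. For $u\in\cH$ set
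\[
v=UQu,\quad\bar P=1-P,\quad\bar Q=1-Q,\quad d=\|u\|^2-\|Vu\|^2,\quad p(u)=\Re\ip{u}{(1-V)u}.
\]
We have
\[
d=\ip{u}{(1-Q^2)u}+\ip{v}{(1-P^2)v}\ge\ip{u}{\bar Qu}+\ip{v}{\bar Pv}\ge\|\bar Qu\|^2+\|\bar Pv\|^2 .
\]
Since $(U-V)u=U\bar Qu+\bar Pv$, it follows that
\begin{equation}\label{UV}
\|(U-V)u\|^2\le4\big(\|u\|^2-\|Vu\|^2\big).
\end{equation}
Furthermore $u-v=(1-U)u+U\bar Qu$ and
\[
\ip{u}{(U-V)u}=\ip{u}{\bar Qu}+\ip{v}{\bar Pv}+\ip{(U^*-1)u}{\bar Qu}+\ip{u-v}{\bar Pv}.
\]
The modulus of the last expression is therefore at most $2d+2\sqrt d\,\|(1-U)u\|$. By \eqref{accr} and \eqref{UV},
\begin{equation}\label{sector}
\|(1-U)u\|^2\le18\,p(u),\qquad|\ip{u}{(U-V)u}|\le16\,p(u).
\end{equation}
Next, $[A,U]=U(U^*AU-A)$ and $\|(1-E(\Theta))u\|\le c\|(1-U)u\|$. So for unit vectors $u$ the hypothesis on $U$ gives
\begin{equation}\label{MU}
\Re\ip{u}{[A,U]u}\ge a+\ip{u}{Ku}-c\,p(u)^{1/2}.
\end{equation}

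As $U$ is only in $C^1(A)$, we compare increments of $U$ and $V$ instead of their commutators. Let $(\psi_n)$ be a weakly null quasimode of $V$ at $1$, and put $u_n(t)=e^{-iAt}\psi_n$. Lemma \ref{imag} gives $\limsup_np(u_n(t))=o(t)$. The derivative of $\Im\ip{u_n(t)}{Uu_n(t)}$ is $\Re\ip{u_n(t)}{[A,U]u_n(t)}$. By \eqref{MU} and Fatou's lemma, as $t\downarrow0$,
\[
\liminf_n\Im\big(\ip{u_n(t)}{Uu_n(t)}-\ip{\psi_n}{U\psi_n}\big)\ge at-o(t).
\]
By \eqref{sector} the same holds with $V$ in place of $U$. For $V$ the increment equals $t\Re\ip{\psi_n}{[A,V]\psi_n}+o(t)$, uniformly in $n$. Hence $\liminf_n\Re\ip{\psi_n}{[A,V]\psi_n}\ge a$, and $1\in\mu_A(V)$ by Lemma \ref{quasi}.

Finally, apply \eqref{UV} to $V^*=QU^*P$ and use \eqref{accr}. For $z\in\bD$ this gives
\[
\|(1-zU^*)u\|^2\le c\Re\ip{u}{(1-zV^*)u}.
\]
So \eqref{ell} holds for $\Phi(U)$, and the argument of Section \ref{s:ac} applies. \qed

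\section{Proof of Theorem \ref{converse}}\label{s:conv}

Assume (a). We may normalise $F(0)=0$ and $\Lip F\le1$. Then $\|\cdot\|_{F(A)}\le\|\cdot\|_A$ by Lemma \ref{class}. Since $|F(x)|\le|x|$, a dyadic splitting gives $\|\cdot\|_{\cB(F(A))}\le c\|\cdot\|_{\cB(A)}$. So Proposition \ref{uniform}, applied to $F(A)$, gives (b).

If $\psi$ is a unit eigenvector of a contraction $V'$ for $\lambda$, it reduces $V'$. Therefore
\[
\Re\ip{f}{(1-r\lambda V'^*)^{-1}f}\ge\frac{|\ip{\psi}{f}|^2}{1-r},\qquad0<r<1 .
\]
As $\cB$ is dense, (b) implies (c). The remaining implication is the following statement.

\begin{proposition}\label{create}
If (a) fails, then $\lambda$ is an eigenvalue of contractions $V'$ with $V'-V$ of finite rank and $\|V'-V\|_A$ arbitrarily small. If $V$ is unitary, $V'$ can be chosen unitary.
\end{proposition}

We first find long wave packets which carry no current in the variable $A$. We then confine such a packet by a perturbation of small width, and finally remove the remaining error.

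Replacing $V$ by $\bar\lambda V$, we take $\lambda=1$. By Lemmas \ref{quasi} and \ref{class} we may replace $A$ by its integer part, so we assume that the spectrum of $A$ lies in $\bZ$. Put
\[
T:=1-V,\qquad C:=[A,V].
\]
Fix $g\in C_c^\infty(\bR)$, positive on $(-\frac34,\frac34)$ and zero elsewhere, with $\sum_{k\in\bZ}g(\cdot-k)^2=1$. In particular $\int g^2=1$.

\subsection{Wave packets without current}

\begin{lemma}\label{packets}
If (a) fails, there are $R_N\to\infty$, $y_N\in\bR$ and unit vectors $\psi_N$ with the following properties. With $x=(A-y_N)/R_N$, $\chi=\one_{[-1,1]}(x)$ and $\varphi_N=g(x)\psi_N$,
\[
\|\varphi_N\|^2\ge\tfrac1{10},\qquad\Re\ip{\varphi_N}{C\varphi_N}\to0,\qquad R_N\big(\|\chi T\psi_N\|+\|\chi T^*\psi_N\|\big)\to0 .
\]
\end{lemma}

\begin{proof}
For $N\in\mathbb N$, $R\ge N$ and $y\in\bR$, define $x$ and $\chi$ as above. Consider the Hermitian forms
\begin{align*}
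q(\psi)&=\|g(x)\psi\|^2-\tfrac1{10}\|\psi\|^2-NR^2\big(\|\chi T\psi\|^2+\|\chi T^*\psi\|^2\big),\\
j(\psi)&=\Re\ip{g(x)\psi}{Cg(x)\psi}.
\end{align*}
If for every $N$ there are $R$, $y$ and a unit $\psi$ with $q(\psi)>N|j(\psi)|$, we are done. Otherwise, for some $N$ we have $q\le N|j|$ for all $R\ge N$ and all $y$. We show that (a) then holds.

The set $\{(q(\psi),j(\psi));\ \|\psi\|=1\}$ is convex by the Toeplitz--Hausdorff theorem. It misses the open convex cone $\{(s,t);\ s>N|t|\}$. A separating line gives $\sigma\in[-N,N]$ with $q\le\sigma j$. Denote by $q_k,j_k,\sigma_k,g_k,\chi_k$ these objects for $y=kR$, $k\in\bZ$. Let $w_k=\one_{[-2,2]}(A/R-k)$. Then $\sum g_k^2=1$, $\sum\chi_k\le3$ and $\sum w_k\le5$.

Choose $T_R$ of width $R/2$ with $\|T-T_R\|\le2e_V(R/2)$. Since $\chi_kT_Rw_k=\chi_kT_R$,
\[
\sum_k\|\chi_kTw_ku\|^2\le6\|T_Ru\|^2+10\|T-T_R\|^2\|u\|^2\le12\|Tu\|^2+c\,e_V(R/2)^2\|u\|^2 .
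\]
The same holds for $T^*$. Summing the inequalities $q_k(w_ku)\le\sigma_kj_k(w_ku)$ and using \eqref{accr}, we obtain
\[
\Re\sum_k\sigma_kg_kCg_k+48NR^2\,\Re T\ \ge\ \tfrac12-cNR^2e_V(R/2)^2 .
\]
Let $F'(s)=\sum_k\sigma_kg(s/R-k)^2$. By Lemma \ref{semi}(2) the sum on the left is $[F(A),V]+o(1)$ as $R\to\infty$. Since $R\,e_V(R/2)\to0$, statement (a) follows for large $R$.
\end{proof}

From now on we drop the index $N$, and all limits are taken as $N\to\infty$. Put $r:=T\varphi$ and $r^\sharp:=T^*\varphi$. Since $Tg(x)=g(x)T+[g(x),V]$, Lemma \ref{semi}(1) gives
\begin{equation}\label{res}
Rr=g'(x)C\psi+o(1),\qquad Rr^\sharp=-g'(x)C^*\psi+o(1).
\end{equation}
We claim that the current vanishes locally:
\begin{equation}\label{nocurrent}
\ip{h(x)\psi}{C\psi}\to0\quad\text{for all real }h\in C_c^\infty((-1,1)).
\end{equation}
Any such $h$ is a multiple of $g^2$ plus $H'$, with $H\in C_c^\infty((-1,1))$. For $h=g^2$ the expression is $\ip{\varphi}{C\varphi}+o(1)$. Its real part tends to $0$ by Lemma \ref{packets}, and its imaginary part by Lemma \ref{imag}. For $h=H'$ it equals, up to $o(1)$,
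\[
R\ip{\psi}{[H(x),V]\psi}=R\ip{\chi T^*\psi}{H(x)\psi}-R\ip{H(x)\psi}{\chi T\psi}\to0 .
\]
This proves \eqref{nocurrent}. As $[h(x),C]\to0$, the same holds with $C^*$.

Along a subsequence, the spectral measures of $x$ in the states $\psi$ converge vaguely to a measure $\nu$. Let $J$ be an interval with closure in $(-1,1)$ whose endpoints are not atoms of $\nu$. Let $h$ be smooth and real, and $h_J:=\one_Jh$. Then
\begin{equation}\label{sharp}
\begin{gathered}
\|h_J(x)\psi\|^2\to\int_Jh^2d\nu,\qquad\ip{h_J(x)\psi}{C\psi}\to0,\\
\limsup\|h_J(x)C\psi\|^2\le\|C\|^2\int_Jh^2d\nu,
\end{gathered}
\end{equation}
and likewise with $C^*$. The first limit is immediate. The second follows from \eqref{nocurrent} by approximating $h_J$ in $L^2(\nu)$. For the third, majorise $|h_J|$ by smooth cutoff functions, which commute with $C$ in the limit.

\subsection{Confinement}

\begin{lemma}\label{confine}
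Let $0<\eps\le1$. For all large $N$ there is a contraction $V_1$, unitary if $V$ is, such that $V_1-V$ has finite rank and
\[
\|V_1-V\|_A\le c\eps,\qquad\|(1-V_1)\varphi\|+\|(1-V_1^*)\varphi\|\le c\eps/R .
\]
The constant $c$ depends only on $\|V\|_A$.
\end{lemma}

\begin{proof}
Choose an interval $J_*$, with closure in $(-\frac34,\frac34)$, outside which $|g'|\le\eps$. Put
\[
M:=1+\|C\|\sup_{J_*}|g'|/g,\qquad\tau:=\eps^2/M^2 .
\]
Divide $J_*$ into finitely many disjoint intervals $J_k$ of length at most $\tau$. We arrange that no endpoint, including those of $J_*$, is an atom of $\nu$. Discard the intervals with $\nu(J_k)=0$; by \eqref{res} and \eqref{sharp} they contribute $o(1/R)$ to $r$ and $r^\sharp$.

For the others put $\varphi_k=\one_{J_k}(x)\varphi$, whose norm has a positive limit. Let $\rho_k$ and $\rho_k^\sharp$ be the components of $\one_{J_k}(x)r$ and $\one_{J_k}(x)r^\sharp$ orthogonal to $\varphi_k$. By \eqref{res} and \eqref{sharp} with $h=gg'$, the components along $\varphi_k$ are $o(1/R)$. Using also \eqref{sharp} with $h=g'$, we get for large $N$
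\begin{equation}\label{rho}
\|\rho_k\|,\ \|\rho_k^\sharp\|\le\frac MR\|\varphi_k\|,\qquad\Big\|r-\sum_k\rho_k\Big\|+\Big\|r^\sharp-\sum_k\rho_k^\sharp\Big\|\le\frac{c\eps}R .
\end{equation}

Let $\Pi$ be the orthogonal projection onto the span of the $\varphi_k$, and $\Pi'$ that onto the span of the $\rho_k,\rho_k^\sharp$. Then $\Pi\Pi'=0$ and $\Pi'\varphi=0$. Define
\[
K_1=\sum_k\frac{|\rho_k\rangle\langle\varphi_k|}{\|\varphi_k\|^2},\qquad K_2=\sum_k\frac{|\varphi_k\rangle\langle\rho_k^\sharp|}{\|\varphi_k\|^2},\qquad Z=1-\gamma\Pi-\eta\Pi',
\]
where $\gamma=\eps/R$ and $\eta=M^2/(\eps R)$. For large $N$ we have $\gamma,\eta\le1$. Moreover $K_1=\Pi'K_1\Pi$, $K_2=\Pi K_2\Pi'$ and $\|K_i\|\le M/R=\sqrt{\gamma\eta}$. Set
\[
V_1:=ZVZ+K_1+K_2 .
\]
For unit vectors $u,v$ we have $\|Zu\|^2\le1-\gamma\|\Pi u\|^2-\eta\|\Pi'u\|^2$, and so
\[
|\ip{v}{V_1u}|\le\tfrac12\big(\|Zu\|^2+\|Zv\|^2\big)+\sqrt{\gamma\eta}\,\big(\|\Pi'v\|\|\Pi u\|+\|\Pi v\|\|\Pi'u\|\big)\le1 .
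\]
Thus $V_1$ is a contraction.

The finite rank operators $1-Z$, $K_1$, $K_2$ are block diagonal for the projections $\one_{J_k}(x)$, so they have width $\tau R$. The sum of their norms $\|\cdot\|_A$ is at most
\[
(1+\tau R)(\gamma+\eta+2M/R)\longrightarrow\tau(\eps+M^2/\eps+2M)\le4\eps .
\]
By the algebra property in Lemma \ref{class}, $\|V_1-V\|_A\le c\eps$. Finally,
\[
(1-V_1)\varphi=(1+ZV)(1-Z)\varphi+(Z-1)r+\Big(r-\sum_k\rho_k\Big).
\]
The three terms are bounded by $2\gamma$, $O(R^{-2})$ and $c\eps/R$ respectively. The same computation applies to $V_1^*$ with $r^\sharp$.

If $V$ is unitary, take instead $V_1:=e^KV$ with $K=K_1-K_1^*$. Then $e^K-1$ has finite rank, width $\tau R$ and norm at most $2M/R$, so again $\|V_1-V\|_A\le c\eps$. Moreover
\[
V_1\varphi=e^K(\varphi-r)=\varphi+\sum_k\rho_k-r+O(R^{-2}),
\]
and $\|(1-V_1^*)\varphi\|=\|(1-V_1)\varphi\|$. We conclude by \eqref{rho}.
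\end{proof}

\subsection{Creation of the eigenvalue, proof of Proposition \ref{create}}

Let $P$ be the orthogonal projection onto $\mathbb C\varphi$, $P^\perp=1-P$ and $T_1=1-V_1$. Define $\alpha$ by $PV_1P=\alpha P$, so that $\alpha\to1$. Put
\[
V':=P+P^\perp V_1P^\perp-(1+\alpha)^{-1}P^\perp V_1PV_1P^\perp .
\]
Then $V'\varphi=\varphi$, and $V'$ commutes with $P$. For $u\perp\varphi$ let $v=-(1+\alpha)^{-1}PV_1u$. One checks that $V_1(u+v)=V'u-v$. Hence $\|V'u\|\le\|u\|$, with equality if $V_1$ is unitary. Since $V'^*$ is obtained from $V_1^*$ in the same way, $V'$ is a contraction, and it is unitary if $V_1$ is.

The difference
\[
V'-V_1=T_1P+PT_1-PT_1P-(1+\alpha)^{-1}(T_1P-PT_1P)(PT_1-PT_1P)
\]
has finite rank. We have $\|T_1P\|\le c\eps/R$, and $P$ has width $2R$. So $e_{T_1P}(L)\le e_{V_1}(L-2R)$ for $L\ge2R$, and for large $N$
\[
\|T_1P\|_A\le(1+3R)\frac{c\eps}R+\int_R^\infty e_V(L)\,dL+\|V_1-V\|_A\le c\eps .
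\]
The same bound holds for $PT_1$. It also holds for $PT_1P$, which has width $2R$ and norm at most $c\eps/R$. Thus $\|V'-V\|_A\le c\eps$, with $c$ independent of $\eps$. This proves Proposition \ref{create} and Theorem \ref{converse}. \qed

\section{Proof of Theorem \ref{unitary}}\label{s:unit}

Statements (i) and (ii) exclude each other by Proposition \ref{uniform} and the implication (b)$\Rightarrow$(c). If (ii) fails, Proposition \ref{create} gives a strict Mourre estimate at $\lambda$ with respect to some $F(A)$, with $\Lip F\le1$. We must deduce (i). We may assume that $\lambda$ is in the spectrum of $U$, since otherwise there are no quasimodes. We again take the spectrum of $A$ in $\bZ$. The idea is that the current of a generalised eigenvector is conserved, which forces $F$ to be monotone on large scales.

\subsection{A conserved current}

Let $\cP_z:=2\Re(1-zU^*)^{-1}-1\ge0$ be the Poisson kernel of $U$, and $E_y:=\one_{\{y\}}(A)$ for $y\in\bZ$. Apply Proposition \ref{uniform} to the conjugate operators $F(A)-F(y)$. For $z\in\bD$ near $\lambda$ it gives $\|E_y\cP_zE_y\|\le c$, uniformly in $y$. By the Cauchy--Schwarz inequality, $\|E_y\cP_zE_{y'}\|\le c$.

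Fix a small arc around $\lambda$. For some $y_0$ and some $h\in\Ran E_{y_0}$, the spectral measure of $h$ charges this arc. Its density there is the continuous boundary value of $\ip{h}{\cP_zh}$, which is therefore positive at some point $\lambda'$. The strict estimate still holds at $\lambda'$. For the next two subsections we multiply $U$ by a phase so that $\lambda'=1$.

Let $r_n\uparrow1$ and $u_n:=\cP_{r_n}h$. From $r|w-1|^2\le|w-r|^2$ for $|w|=1$, we get
\[
\|(1-U)u_n\|^2\le r_n^{-1}(1-r_n^2)\ip{h}{u_n}\to0 .
\]
Also $\sup_{n,y}\|E_yu_n\|<\infty$. Along a subsequence, $m(y):=\lim_n\|E_yu_n\|^2$ exists for all $y$, and $m(y_0)>0$. For $R\ge1$ let $M(R)$ be the supremum of $\sum_{y\in I}m(y)$ over all intervals $I$ of length $R$. Then $0<M(R)<\infty$.

Let $\theta$ be Lipschitz, with $\theta'$ supported in an interval of length $2R$. Let $|w|\le1$ and $B\in\CC(A)$. We claim that
\begin{equation}\label{local}
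\limsup_n|\ip{w(A)u_n}{[\theta(A),B]u_n}|\le c\Lip(\theta)\,M(R)\,\|B\|_A .
\end{equation}
Suppose first that $B$ has width $L\ge1$. The commutator is then localised on both sides in a spectral interval of length $2R+2L$, and has norm at most $c\Lip(\theta)\min(L,R)\|B\|$. Moreover $M(2R+2L)\le c(1+L/R)M(R)$. This gives the bound $c\Lip(\theta)M(R)L\|B\|$. The claim follows by summing over the dyadic decomposition of Lemma \ref{class}; the sum is dominated because $\sup_{n,y}\|E_yu_n\|<\infty$.

If $\theta$ itself has compact support, then $\theta(A)u_n$ is bounded, and so $\ip{u_n}{[\theta(A),U]u_n}\to0$. Hence, along a further subsequence, there is $J\in\bR$ such that
\begin{equation}\label{cons}
\lim_n\Re\ip{u_n}{[\theta(A),U]u_n}=J\int\theta'
\end{equation}
for all Lipschitz $\theta$ with compactly supported derivative.

\subsection{Monotonicity on large scales}

For $y\in\bR$ let $g_y(s)=g((s-y)/R)$ and $m_y:=\lim_n\|g_y(A)u_n\|^2$. Let $G$ be $F$ or the identity. We claim that
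\begin{equation}\label{flux}
\limsup_n\Big|\Re\ip{g_y(A)u_n}{[G(A),U]g_y(A)u_n}-J\int g_y^2G'\Big|=o(M(R))
\end{equation}
as $R\to\infty$, uniformly in $y$. To see this, use \eqref{cons} with $\theta'=g_y^2G'$, and write $U=U_0+B$ with $U_0$ of finite width $L$ and $\|B\|_A$ small. By Lemma \ref{semi}(2), the operator $g_y(A)[G(A),U_0]g_y(A)-[\theta(A),U_0]$ has norm $O(1/R)$. It is localised in an interval of length $2R+2L$. By \eqref{local} and Lemma \ref{class}, the two terms involving $B$ contribute at most $cM(R)\|B\|_A$. This proves \eqref{flux}.

Since $(1-U)g_y(A)=g_y(A)(1-U)+[g_y(A),U]$, estimate \eqref{local} also gives
\[
\limsup_n\Re\ip{g_y(A)u_n}{(1-U)g_y(A)u_n}\le cM(R)/R .
\]
Apply the Mourre estimate for $F(A)$ to $g_y(A)u_n$. With \eqref{flux}, for $G=F$ and for the identity respectively, we obtain
\[
J\int g_y^2F'\ge a\,m_y-o(M(R)),\qquad|J|R\le\|[A,U]\|\,m_y+o(M(R)).
\]
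We have $\sup_ym_y\ge cM(R)$. So the first inequality gives $M(R)\le c|J|R$ for large $R$, and in particular $J\ne0$. The second then gives $m_y\ge cR$ for all $y$. Returning to the first, with $\sigma=\operatorname{sgn}J$ we find, for one large $R$,
\[
c\le\sigma F_1'\le1,\qquad\text{where }F_1(y):=R^{-1}\int g_y^2F .
\]
Note that $F_1-F$ is bounded.

\subsection{Conclusion}

Let $A_1$ be the integer part of $F_1(A)$. Since $A_1-F(A)$ is bounded, $U$ satisfies a strict Mourre estimate at the original point $\lambda$ with respect to $A_1$, with some constants $a,b$.

The function $H:=\sigma F_1^{-1}$ satisfies $1\le H'\le1/c$. Let $H_S$ be its convolution with a smooth probability density at scale $S$, and put $w=(H_S')^{1/2}$. Then $w\ge1$, $|w'|=O(1/S)$, and $H_S(A_1)-\sigma A$ is bounded. By Lemma \ref{semi}(2),
\[
[H_S(A_1),U]=w(A_1)[A_1,U]w(A_1)+o(1)\qquad(S\to\infty).
\]
For any quasimode at $\lambda$ we have $\limsup_n\|(U-\lambda)w(A_1)\psi_n\|\le\|[w(A_1),U]\|=O(1/S)$. Therefore
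\[
\liminf_n\Re\ip{\psi_n}{\bar\lambda[H_S(A_1),U]\psi_n}\ge a/2
\]
for large $S$. By Lemma \ref{quasi}, a strict Mourre estimate holds at $\lambda$ with respect to $\sigma A$. \qed

\section{Appendix}

Let $E_A$ be the spectral measure of $A$. We say that a bounded operator $B$ has \emph{width} $L$ if $E_A(I)BE_A(J)=0$ for all Borel sets with $\operatorname{dist}(I,J)>L$. Widths add under products. Let $e_B(L)$ be the distance in operator norm from $B$ to the operators of width $L$, and put
\[
\|B\|_A:=\|B\|+\int_0^\infty e_B(L)\,dL .
\]
If $B$ has width $L$, then $\|B\|_A\le(1+L)\|B\|$.

For $k(\xi)=\int e^{it\xi}d\omega(t)$, with $\omega$ a finite complex measure, set $k(\ad_A)B:=\int B(t)\,d\omega(t)$. The norm of $k(\eps\ad_A)$ is at most $\|\omega\|$ for every $\eps$. For $k\in C_c^\infty(\bR)$ one has $[A,k(\ad_A)B]=(\xi k)(\ad_A)B$.

If $k(x-y)=0$ on $I\times J$, then $E_A(I)(k(\ad_A)B)E_A(J)=0$. For $B$ of rank one this is the spectral theorem, and the general case follows by bounded strong limits. There are two consequences. First, $k(\ad_A)B$ has width $L$ if $\operatorname{supp}k\subset[-L,L]$. Second, $k(\ad_A)B=0$ if $B$ has width $L$ and $k$ vanishes near $[-L,L]$; to see this, cut $\bR$ into short intervals.

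The next lemma is the operator form of the classical theorems of Jackson and Bernstein; compare \cite[Chapter 5]{ABG} and \cite{BG}.

\begin{lemma}\label{class}
The following hold with constants independent of $A$.
\begin{enumerate}
\item The norms $\|\cdot\|_A$ and $\|\cdot\|_{1,1}$ are equivalent. Every $B\in\CC(A)$ is a sum $\sum_{j\ge0}B_j$, with $B_j$ of width $2^j$ and $\sum2^j\|B_j\|\le c\|B\|_A$. Operators of finite width are dense, $Le_B(L)\to0$ as $L\to\infty$, and $\|BB'\|_A\le c\|B\|_A\|B'\|_A$.
\item For $B\in\CC(A)$ the map $t\mapsto B(t)$ is $C^1$ in norm, and $\|[A,B]\|\le c\|B\|_A$.
\item For real Lipschitz $F$ we have $\|B\|_{F(A)}\le\max(1,\Lip F)\|B\|_A$ and $\|[F(A),B]\|\le c\Lip(F)\|B\|_A$. The norms associated with $A$ and with its integer part are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_B(t)=B(t)+B(-t)-2B$. Take an even $k\in C_c^\infty((-1,1))$ with $k(0)=1$, and let $\omega$ be the associated measure. Then
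\[
e_B(L)\le\|k(L^{-1}\ad_A)B-B\|\le\tfrac12\int\|\Delta_B(t/L)\|\,d|\omega|(t).
\]
Integrating in $L$ gives $\|B\|_A\le c\|B\|_{1,1}$.

If $\|B\|_A<\infty$, choose approximants of width $2^j$ within $2e_B(2^j)$ of $B$. Their successive differences give the $B_j$. An operator $B$ of width $L$ equals $k(L^{-1}\ad_A)B$ for any $k\in C_c^\infty(\bR)$ equal to $1$ near $[-1,1]$. So $B(t)$ is smooth in norm, with
\[
\|[A,B]\|\le cL\|B\|,\qquad\|\Delta_B(t)\|\le c\min(1,L^2t^2)\|B\| .
\]
Summing over the $B_j$ gives $\|B\|_{1,1}\le c\|B\|_A$, and also (2), the density and the product estimate. The limit $Le_B(L)\to0$ holds because $e_B$ is nonincreasing and integrable.

For (3), width $L$ for $A$ implies width $\Lip(F)L$ for $F(A)$. Passing from $A$ to its integer part, or back, increases widths by at most $1$.
\end{proof}

\begin{lemma}\label{semi}
Let the spectrum of $A$ lie in $\bZ$ and let $V\in\CC(A)$. The following limits hold in norm as $R\to\infty$. If $V$ has finite width, the convergence is $O(1/R)$.
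\begin{enumerate}
\item For $h\in C_c^\infty(\bR)$ and $x=(A-y)/R$, uniformly in $y\in\bR$,
\[
R[h(x),V]-h'(x)[A,V]\to0,\qquad[h(x),[A,V]]\to0 .
\]
\item Fix $c_0$. Let $w_k$ and $G_k$ be real functions with $w_k\in C^1$, $\sum w_k^2\le c_0$, $\sum(w_k')^2\le c_0R^{-2}$ and $\Lip G_k\le c_0$. Let $\theta'=\sum w_k^2G_k'$. Then, uniformly over all such families,
\[
\sum_kw_k(A)[G_k(A),V]w_k(A)-[\theta(A),V]\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each expression is linear in $V$ and bounded by $c\|V\|_A$ uniformly, by Lemma \ref{class}. So we may assume that $V$ has integer width $L$. As a block matrix over the eigenspaces of $A$, it then has $2L+1$ diagonals, each of norm at most $\|V\|$. Each expression multiplies the block $(p,p')$ by a scalar which is $O(L^2/R)$ for $|p-p'|\le L$. In (1) this is Taylor's formula. In (2) the scalar is
\[
\sum_k\int_{p'}^p\big(w_k(p)w_k(p')-w_k(s)^2\big)G_k'(s)\,ds,
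\]
and the bound follows from the Cauchy--Schwarz inequality in $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} W.~O. Amrein, A. Boutet de Monvel, V. Georgescu, \emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}, Birkh\"auser, 1996.
\bibitem{AB} J. Asch, O. Bourget, Limiting absorption principle for contractions, arXiv:2405.11664.
\bibitem{ABC} M.~A. Astaburuaga, O. Bourget, V.~H. Cort\'es, Commutation relations for unitary operators I, J. Funct. Anal. 268 (2015).
\bibitem{BST} O. Bourget, D. Sambou, A. Taarabt, On the spectral properties of non-selfadjoint discrete Schr\"odinger operators, arXiv:1807.01282.
\bibitem{BG} A. Boutet de Monvel, V. Georgescu, Boundary values of the resolvent of a self-adjoint operator: higher order estimates, in \emph{Algebraic and geometric methods in mathematical physics}, Kluwer, 1996.
\bibitem{FRT} C. Fern\'andez, S. Richard, R. Tiedra de Aldecoa, Commutator methods for unitary operators, arXiv:1112.0167.
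\bibitem{K} J. Kruse, Resolvent boundary values and higher-order regularity estimates for unitary and self-adjoint operators, arXiv:2611.35401.
\bibitem{M} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981), 391--408.
\bibitem{R1} J. Royer, Limiting absorption principle for the dissipative Helmholtz equation, arXiv:0905.0355.
\bibitem{R2} J. Royer, Mourre's method for a dissipative form perturbation, arXiv:1411.7705.
\bibitem{NF} B. Sz.-Nagy, C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.
\end{thebibliography}

\end{document}
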